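\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Small-mass limit with state-dependent friction and white noise]{The small-mass limit of a stochastic wave equation with state-dependent friction and space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the damped stochastic wave equation on the circle, with a friction that depends on the solution and with multiplicative space-time white noise. The known small-mass limit for such a friction requires spatially regular noise, and it contains a noise-induced drift that is infinite for white noise. We prove that the solutions nevertheless converge in probability, uniformly in space and time, to the solution of a quasilinear stochastic heat equation, up to the explosion time of the latter. No renormalization and no growth condition on the coefficients are needed. As the mass $m$ tends to zero, the uniform error is asymptotic to an explicit random multiple of $m^{1/4}\sqrt{\log(1/m)}$.
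\end{abstract}

\maketitle

\section{Introduction}

The displacement of an elastic string in a fluctuating viscous medium is described by the damped stochastic wave equation
\begin{equation}\label{eqn:wave}
\begin{aligned}
&m\,\partial_t^2u_m+\gamma(u_m)\,\partial_tu_m=\partial_x^2u_m+f(u_m)+\sigma(u_m)\,\dot W,\\
&u_m(0)=u_0,\qquad \partial_tu_m(0)=v_0 .
\end{aligned}
\end{equation}
Here $x\in\T=\R/\Z$, $m>0$ is the mass density, $\gamma>0$ is the friction and $f$ is an external force. The friction acts pointwise, so the fluctuation-dissipation relation asks that $\sigma^2$ be proportional to $\gamma$ and that $\dot W$ be white in both space and time. We take $\dot W$ to be space-time white noise and allow a general $\sigma$.

The small-mass limit, or Smoluchowski--Kramers approximation, replaces \eqref{eqn:wave} by an equation of first order in time. For constant friction it was established by Cerrai and Freidlin \cite{CF06a,CF06b}, whose results include white noise in one dimension; see \cite{Sal19} for higher dimensions and \cite{BL26} for rates of convergence. For state-dependent friction one cannot simply set $m=0$, because an additional drift appears. This is well understood in finite dimensions \cite{FH11,HMVW15,HHV16}. For the wave equation it was proved by Cerrai and Xi \cite{CX22}. If $\gamma$ is bounded above and below and the noise has a finite pointwise variance $\mathfrak q(x)$, their limit is
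\begin{equation}\label{eqn:CX}
\partial_tu=\frac{1}{\gamma(u)}\Big(\partial_x^2u+f(u)+\sigma(u)\dot W\Big)-\mathfrak q\,\frac{\gamma'(u)\sigma(u)^2}{2\gamma(u)^3},
\end{equation}
and the convergence holds in $C([0,T];H^{-\delta})\cap L^p(0,T;L^2)$. Later work treats large deviations \cite{CXie23}, stationary solutions \cite{CXie24}, systems \cite{CD} and L\'evy noise \cite{LJW26}.

For white noise, $\mathfrak q=\infty$ and the string has infinite energy. Then \eqref{eqn:CX} has no meaning as written, and the energy estimates behind it are unavailable. To our knowledge, it has remained open whether the small-mass limit exists in this case.

We show that it does. With $g(y)=\int_0^y\gamma(y')\,dy'$, the limit is the solution of
\begin{equation}\label{eqn:limit}
\partial_t\,g(u)=\partial_x^2u+f(u)+\sigma(u)\,\dot W,\qquad u(0)=u_0,
\end{equation}
in the sense of It\^o. For regular noise, this way of writing \eqref{eqn:CX} is due to \cite{CX22}. We obtain convergence in the supremum norm for arbitrary locally Lipschitz coefficients with $\gamma>0$, cf.\ Theorem~\ref{thm:limit}. We also find the exact size of the error, cf.\ Theorem~\ref{thm:error}:
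\[
\frac{\sup_{[0,T]\times\T}|u_m-u|}{m^{1/4}\sqrt{\log(1/m)}}\longrightarrow \frac{\sqrt3}{2^{3/4}}\,\max_{[0,T]\times\T}\frac{|\sigma(u)|}{\gamma(u)} .
\]
We are not aware of such a formula even for constant friction.

The strategy comes from Nguyen's analysis of the generalized Langevin equation \cite{Ngu18}, which builds on \cite{HHV16}. There, the velocity is removed from Duhamel's formula by an integration by parts, and the stochastic convolutions are estimated with explicit dependence on their parameters. Nonlinear terms are then handled by exit times of the \emph{limit} process, so that no Lyapunov bound uniform in $m$ is needed. We use this last idea twice. As in \cite{Ngu18}, it removes growth conditions. More importantly, we stop when the \emph{H\"older norm} of the limit becomes large or the error reaches $m^{1/5}$. Up to that time the friction acting on $u_m-u$ is close to the H\"older function $\gamma(u)$, and it can be frozen at the point of observation. Thus we never need an a priori estimate on $u_m$ that is uniform in $m$.

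Two further ideas are taken from Otto and Weber. One is to evaluate a family of linear solutions at a parameter that depends on the solution \cite{OW19}. The other is to combine the $H^{-1}$ contraction of \eqref{eqn:limit} with a Campanato iteration, by which they proved H\"older regularity for additive noise \cite{OW15}. We give a direct proof that covers multiplicative noise. For degenerate versions of \eqref{eqn:limit}, see \cite{DGG21}.

Section~\ref{sec:results} states the results. Section~\ref{sec:wp} contains the linear estimates, well-posedness, and the regularity of the limit. Convergence is proved in Section~\ref{sec:limit}, and the exact constant is computed in Section~\ref{sec:error}.

\section{Summary of Results}\label{sec:results}

Let $W$ be a white noise on $\R_+\times\T$, defined on a filtered probability space satisfying the usual conditions. Stochastic integrals are those of Walsh \cite{Wal86}. We identify functions on $\T$ with periodic functions on $\R$. We write $z=(t,x)$ and $d(z)=\sqrt{|t|}+|x|$. The norm $\|\cdot\|_T$ is the supremum over $[0,T]\times\T$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

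The theorems require only the following.

\begin{assumption}\label{cond:local}
The functions $\gamma,f,\sigma:\R\to\R$ are locally Lipschitz, and $\gamma(y)>0$ for all $y$. The data $u_0\in C^{1/2}(\T)$ and $v_0\in L^1(\T)$ are deterministic.
\end{assumption}

In particular, all data in $H^1\times L^2$ are allowed. The proofs first treat a stronger set of hypotheses.

\begin{assumption}\label{cond:global}
In addition to Assumption~\ref{cond:local}, the functions $\gamma,f,\sigma$ are bounded and globally Lipschitz, and $0<\gamma_0\le\gamma\le\gamma_1$.
\end{assumption}

An example is the sine-Gordon equation with thermal noise, $f=-\sin u$ and $\sigma=\sqrt{2\gamma}$, with the friction $\gamma=1+\frac12\cos u$.

\subsection{Small-mass Limit}

We read $\gamma(u_m)\partial_tu_m$ as $\partial_tg(u_m)$. For spatially regular noise this is just the chain rule. A \emph{solution} of \eqref{eqn:wave} is thus a continuous adapted random field, defined up to a stopping time, such that for every $\varphi\in C^\infty(\T)$ the function $\la u_m(t),\varphi\ra$ is $C^1$ and
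\begin{multline}\label{eqn:weak}
m\frac{d}{dt}\la u_m(t),\varphi\ra+\la g(u_m(t)),\varphi\ra=\la mv_0+g(u_0),\varphi\ra\\
+\int_0^t\la u_m,\varphi''\ra+\la f(u_m),\varphi\ra\,ds+\int_0^t\!\!\int_\T\sigma(u_m)\varphi\,dW .
\end{multline}
A solution of \eqref{eqn:limit} is a continuous adapted field satisfying \eqref{eqn:weak} without the terms that contain $m$. A solution is \emph{maximal} if it is unbounded on the event that its lifetime is finite.

\begin{proposition}\label{prop:wp}
Under Assumption~\ref{cond:local}, equations \eqref{eqn:wave} and \eqref{eqn:limit} have pathwise unique maximal solutions $u_m$ and $u$, with lifetimes $\zeta_m$ and $\zeta$. Under Assumption~\ref{cond:global}, $\zeta_m=\zeta=\infty$ almost surely.
\end{proposition}

On $\{\zeta_m\le T\}$ we give the value $+\infty$ to every norm $\|\cdot\|_T$ that involves $u_m$. Our first main result is the following.

\begin{theorem}\label{thm:limit}
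Under Assumption~\ref{cond:local}, for all $T,\xi>0$,
\[
\P\big\{T<\zeta,\ \|u_m-u\|_T>\xi\big\}\to0,\qquad m\to0 .
\]
\end{theorem}

Formally, applying It\^o's formula to $u=g^{-1}(g(u))$ turns \eqref{eqn:limit} into \eqref{eqn:CX} with $\mathfrak q=\infty$. The infinite drift is a counterterm for the ill-defined product $\gamma(u)^{-1}\partial_x^2u$, and the wave equation generates it without any adjustment.

\subsection{Size of the Error}

For a constant $a>0$, let $Y_m(z;a)$ be the difference between the solutions of the two linear equations
\[
m\,\partial_t^2y+a\,\partial_ty=\partial_x^2y+\dot W\qquad\text{and}\qquad a\,\partial_ty=\partial_x^2y+\dot W
\]
with zero initial data. This Gaussian field has a version that is continuous in $(z,a)$, by Lemma~\ref{lem:conv} below. Set
\[
\Y_m(z)=\sigma(u(z))\,Y_m\big(z;\gamma(u(z))\big),\qquad \ell_m=m^{1/4}\sqrt{\log(1/m)},\qquad c_*=\frac{\sqrt3}{2^{3/4}} .
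\]

\begin{theorem}\label{thm:error}
Under Assumption~\ref{cond:local}, the following hold for all $T,\xi>0$.

\smallskip
\noindent\emph{(a)} $\displaystyle\lim_{K\to\infty}\limsup_{m\to0}\,\P\big\{T<\zeta,\ \|u_m-u-\Y_m\|_T>Km^{1/4}\big\}=0$.

\smallskip
\noindent\emph{(b)} $\displaystyle\lim_{m\to0}\P\Big\{T<\zeta,\ \Big|\frac{\|u_m-u\|_T}{\ell_m}-c_*\Big\|\frac{\sigma(u)}{\gamma(u)}\Big\|_T\Big|>\xi\Big\}=0$.
\end{theorem}

Here is an informal explanation of the constant. Inertia matters only on time scales below $m$ and length scales below $\sqrt m$, where the coefficients are almost constant. The field $Y_m(\cdot\,;a)$ has variance close to $v=\sqrt m/(2\sqrt2a^2)$ and decorrelates beyond those scales. The domain therefore contains about $n=m^{-3/2}$ nearly independent values, whose maximum is about $\sqrt{2v\log n}=c_*\ell_m/a$.

\section{Well-posedness}\label{sec:wp}

From now on $T$ is fixed, and Assumption~\ref{cond:global} is in force unless stated otherwise. Constants $C,c>0$ may depend on $T$, the coefficients, the data and the exponents involved. They do not depend on $m$ or on $a\in[\gamma_0,\gamma_1]$.

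\subsection{Linear estimates}

The fundamental solutions of $m\partial_s^2+a\partial_s-\partial_y^2$ on the line, for $m>0$ and $m=0$, are
\[
G_m(s,y)=\frac{e^{-as/2m}}{2\sqrt m}\,I_0\Big(\frac{a}{2m}\sqrt{s^2-my^2}\Big)1_{\{\sqrt m|y|<s\}},\qquad G_0(s,y)=\frac{e^{-ay^2/4s}}{\sqrt{4\pi as}},
\]
where $I_0$ is the modified Bessel function. We suppress the dependence on $a$ and put $D_m=G_m-G_0$. Convolution in space is denoted by $*$, and $(K\star\psi)(t)=\int_0^tK(s)*\psi(t-s)\,ds$. The periodization of $K$ in $y$ is $\overline K$. Let
\[
\Gamma(s,y)=s^{-1/2}e^{-cy^2/s},\qquad \Delta_m(s,dy)=\frac1m e^{-cs/m}\big(\delta_{s/\sqrt m}+\delta_{-s/\sqrt m}\big)(dy).
\]
For $0\le\theta\le1$ we have
\begin{equation}\label{ineq:moments}
\int d(s,y)^\theta\,\Gamma(s,y)\,dy\le Cs^{\theta/2},\qquad\int d(s,y)^\theta\,\Delta_m(s,dy)\le C\frac{m\,s^{\theta/2}}{(m+s)^2}.
\end{equation}
Estimates like those of the next lemma are classical, cf.\ \cite{MN03}.

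\begin{lemma}\label{lem:kernel}
For $m,s>0$, as inequalities between measures in $y$,
\begin{align*}
G_m&\le C(m+s)^{-1/2}e^{-cy^2/s},&|\partial_sG_m|&\le C\Delta_m+\frac{C}{m+s}\,\Gamma,\\
|D_m|&\le \frac{Cm}{m+s}\,\Gamma,&|\partial_sD_m|&\le C\Delta_m+\frac{Cm}{s(m+s)}\,\Gamma .
\end{align*}
\end{lemma}

\begin{proof}
Both $\sqrt m\,G_m$ and $\sqrt m\,G_0$ are fixed functions of $(as/m,ay/\sqrt m)$, so we may take $m=a=1$. Put $r=\sqrt{s^2-y^2}$. Then $\partial_sG_1$ is the sum of $\frac12e^{-s/2}(\delta_s+\delta_{-s})$ and the function
\[
\dot G=-\tfrac12G_1+\frac{s}{4r}e^{-s/2}I_1(r/2)1_{\{|y|<s\}} .
\]
Since $I_0(r)+I_1(r)/r\le Ce^r$ and $s-r\ge y^2/2s$, we have $G_1+|\dot G|\le C(1+s)e^{-y^2/4s}$. This proves the claims for $s\le1$. It also proves them for $s\ge1$ and $|y|\ge s/2$, where $e^{-y^2/8s}\le e^{-s/32}$ absorbs every power of $s$.

For $s\ge1$ and $|y|\le s/2$, write $G_1=G_0e^\Theta$ with
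\[
\Theta=-\frac{y^4}{4s(s+r)^2}-\frac12\log\frac rs+\log\big(\sqrt{\pi r}\,e^{-r/2}I_0(r/2)\big).
\]
By the asymptotic expansions of $I_0$ and $I_0'$, the last term is $O(r^{-1})$ and its derivative in $r$ is $O(r^{-2})$. Hence $\Theta\le C$ and $|\Theta|+s|\partial_s\Theta|\le Cs^{-1}(1+y^2/s)^2$. The claims follow from $D_1=G_0(e^\Theta-1)$ and its derivative in $s$.
\end{proof}

Let $\Pi=[0,T]\times\T\times[\gamma_0,\gamma_1]$. For $\pi=(t,x,a)\in\Pi$, put $K_\pi(s,y)=\overline G_m(t-s,x-y)1_{\{s<t\}}$. For $0<\epsilon\le1/4$, let
\[
B_\epsilon=(0,m^{1-\epsilon})\times(-m^{1/2-\epsilon},m^{1/2-\epsilon}).
\]

\begin{lemma}\label{lem:L2}
\emph{(a)} For all $m\ge0$,
\[
\|K_\pi-K_{\pi'}\|^2_{L^2(\R_+\times\T)}\le C\big(|t-t'|^{1/2}+|x-x'|+|a-a'|^2\big).
\]
\emph{(b)} For $0<m\le1/16$, with integrals over $\R_+\times\T$,
\[
\iint\overline D_m^2=\frac{\sqrt m}{2\sqrt2\,a^2}+O(m),\qquad\iint(\partial_a\overline D_m)^2\le C\sqrt m,\qquad\iint\overline D_m^2\,1_{B_\epsilon^c}\le Cm^{1/2+\epsilon}.
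\]
\end{lemma}

\begin{proof}
Let $\kappa\in2\pi\Z$, and let $y_m(s)$ be the corresponding Fourier coefficient of $\overline G_m(s)$, extended by zero to $s<0$. Its Laplace transform is $(m\lambda^2+a\lambda+\kappa^2)^{-1}$.

Suppose first that $\kappa\ne0$. Then $\int y_m^2=1/(2a\kappa^2)$ for every $m\ge0$. For $m>0$ this follows by multiplying $m\ddot y_m+a\dot y_m+\kappa^2y_m=0$ by $\dot y_m$ and by $y_m$, and using $y_m(0)=0$, $\dot y_m(0)=1/m$. The Fourier transform in time, $\hat y_m=(\kappa^2-m\omega^2+ia\omega)^{-1}$, satisfies $|\omega\hat y_m|\le1/a$. By Plancherel's theorem,
\[
\int|y_m(s+\tau)-y_m(s)|^2ds\le C\min(\kappa^{-2},|\tau|).
\]
Moreover $\partial_a\hat y_m=-i\omega\hat y_m^2$, so that
\[
|\partial_a\hat y_m|\le|\hat y_m|/a,\qquad|\partial_a(\hat y_m-\hat y_0)|\le2|\hat y_m-\hat y_0|/a .
\]
For $\kappa=0$ we have $y_m=(1-e^{-as/m})/a$ and $y_0=1/a$ on $s>0$. These are monotone and bounded, with bounded derivatives in $a$. Summing over $\kappa$, and using $\sum_{\kappa\neq0}\kappa^{-2}|e^{i\kappa x}-1|^2\le C|x|$, gives (a).

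Since $y_0=a^{-1}e^{-\kappa^2s/a}$, the Laplace transform gives $\int y_my_0=a\kappa^{-2}(2a^2+m\kappa^2)^{-1}$ for $\kappa\ne0$. Therefore
\[
\int_0^\infty(y_m-y_0)^2ds=\frac{m}{a(2a^2+m\kappa^2)} .
\]
This holds for $\kappa=0$ as well, and in that case $\int|\partial_a(y_m-y_0)|^2\le Cm$ by direct computation. Comparing the sum over $\kappa$ with an integral proves the first two claims in (b).

Finally, Lemma~\ref{lem:kernel} gives $|\overline D_m|\le C\frac{m}{m+s}(1+s^{-1/2})e^{-cy^2/s}$ for $|y|\le1/2$. Hence the region $s\ge m^{1-\epsilon}$ contributes at most $Cm^{1/2+3\epsilon/2}$ to the last integral. The rest of $B_\epsilon^c$ contributes at most $C\exp(-cm^{-\epsilon})$.
\end{proof}

For a predictable field $\psi$ and $m\ge0$, define $S_m[\psi](\pi)=\iint K_\pi\psi\,dW$. In this notation $Y_m=S_m[1]-S_0[1]$.

\begin{lemma}\label{lem:conv}
Let $p\ge32$, and suppose that $\Psi(s)=\sup_y\E|\psi(s,y)|^p$ is integrable on $[0,T]$. Then $S_m[\psi]$ has a continuous version on $\Pi$, and for $t\le T$,
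\begin{gather*}
\|S_m[\psi](\pi)-S_m[\psi](\pi')\|_p\le C|\pi-\pi'|^{1/8}\Big(\int_0^T\Psi\Big)^{1/p},\\
\E\sup_{s\le t,\,x,\,a}|S_m[\psi](s,x;a)|^p\le C\int_0^t\Psi .
\end{gather*}
\end{lemma}

\begin{proof}
Let $k(s)=\|K_\pi(s)-K_{\pi'}(s)\|_{L^2(\T)}^2$. Lemma~\ref{lem:L2} gives $\|k\|_{L^1}\le C|\pi-\pi'|^{1/2}$. Since $\|\overline G_m(s)\|^2_{L^2(\T)}\le Cs^{-1/2}$ on $(0,T]$, we also have $\|k\|_{L^{3/2}}\le C$. By interpolation, $\|k\|_{L^{6/5}}\le C|\pi-\pi'|^{1/4}$. The Burkholder--Davis--Gundy and Minkowski inequalities bound the square of the left side of the first estimate by $C\int k\,\Psi^{2/p}$, and H\"older's inequality gives that estimate. As $p/8>3$, the rest follows from Kolmogorov's criterion applied with $\psi1_{[0,t]}$.
\end{proof}

We can now write Duhamel's formula with frozen friction, in a form that does not involve the velocity.

\begin{lemma}\label{lem:duhamel}
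For $a\in[\gamma_0,\gamma_1]$ and $c_0\in\R$, let $h(y)=g(y)-ay-c_0$. For $m>0$, a continuous adapted field $u_m$ solves \eqref{eqn:wave} if and only if
\begin{multline}\label{eqn:duhamel}
u_m(z)=\big[m\,\partial_tG_m(t)*u_0+G_m(t)*(mv_0+au_0+h(u_0))\big](x)\\
-\big(\partial_sG_m\star h(u_m)\big)(z)+\big(G_m\star f(u_m)\big)(z)+S_m[\sigma(u_m)](z;a).
\end{multline}
In that case, almost surely, \eqref{eqn:duhamel} holds for all $z,a,c_0$ at once. Similarly, a H\"older continuous solution $u$ of \eqref{eqn:limit} almost surely satisfies \eqref{eqn:duhamel} with $m=0$, for all $z,a,c_0$ such that $t>0$ and $h(u(z))=0$.
\end{lemma}

\begin{proof}
Take first $c_0=0$, and write $g(u_m)=au_m+h(u_m)$ in \eqref{eqn:weak}. Each Fourier coefficient of $u_m$ then satisfies a forced linear equation with constant coefficients. Its variation of constants formula is the corresponding Fourier coefficient of \eqref{eqn:duhamel}. All terms are continuous in $(z,a)$, so a single null set suffices. The right side does not depend on $c_0$, because $G_m(t)*1=\partial_sG_m\star1$ for $m>0$.

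For $m=0$ the same computation gives \eqref{eqn:duhamel} with the additional term $h(u(z))/a$ on the left. The time integral in $\partial_sG_0\star h(u)$ converges because $\partial_sG_0(s)$ has mean zero and $h(u)$ is H\"older continuous. Since $G_0(t)*1=1/a$, this identity again holds for every $c_0$. The additional term vanishes when $h(u(z))=0$.
\end{proof}

\subsection{Existence, uniqueness and regularity}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Suppose first that Assumption~\ref{cond:global} holds. Fix $m>0$ and $a$, and let $\mathcal T$ be the map defined by the right side of \eqref{eqn:duhamel}. The measure $\partial_sG_m(s)$ has total variation at most $C/m$. Together with Lemma~\ref{lem:conv}, this gives
\[
\E\|\mathcal Tv-\mathcal Tv'\|_t^{32}\le C(m)\int_0^t\E\|v-v'\|_s^{32}\,ds .
\]
Picard iteration yields a global solution. The stopped version of this estimate gives uniqueness up to any stopping time.

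For \eqref{eqn:limit}, put $b=g^{-1}$ and $\rho=g(u)$. The equation becomes $d\rho=A(\rho)\,dt+B(\rho)\,dW$, with $A(\rho)=\partial_x^2b(\rho)+f(b(\rho))$ and $B(\rho)$ the multiplication by $\sigma(b(\rho))$. Let $V=L^2(\T)$, and let $H=H^{-1}(\T)$ with inner product $\la\cdot,(\lambda-\partial_x^2)^{-1}\cdot\ra$. Multiplication by $\psi$, as a map from $L^2$ to $H$, has squared Hilbert--Schmidt norm $c_\lambda\|\psi\|_{L^2}^2$. Here $c_\lambda=\sum_\kappa(\lambda+\kappa^2)^{-1}$ tends to zero as $\lambda\to\infty$. With $e=\rho-\rho'$ and $\bar u=b(\rho)-b(\rho')$, we have $e\bar u\ge\gamma_0\bar u^2$ and $|e|\le\gamma_1|\bar u|$. Hence, for a fixed large $\lambda$,
\begin{align*}
2\,{}_{V^*}\la A(\rho)-A(\rho'),e\ra_V&+\|B(\rho)-B(\rho')\|_{HS}^2\\
&\le(Cc_\lambda-2\gamma_0)\|\bar u\|_{L^2}^2+C(\lambda)\|\bar u\|_{L^2}\|e\|_H\\
&\le-\gamma_0\|\bar u\|_{L^2}^2+C(\lambda)\|e\|_H^2 .
\end{align*}
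This is weak monotonicity, and $\rho'=0$ gives coercivity. Also $A:V\to V^*$ is Lipschitz. By \cite[Theorem~4.2.4]{LR15}, these properties give a unique adapted solution $\rho$ that is continuous in $H$ and lies in $L^2(\Omega\times[0,T];V)$. It\^o's formula for $\|e\|_H^2$ \cite[Theorem~4.2.5]{LR15} gives uniqueness up to any stopping time. The field $u=b(\rho)$ is continuous by Proposition~\ref{prop:holder} below.

Under Assumption~\ref{cond:local} alone, compose $\gamma,f,\sigma$ with the projection onto $[-R,R]$. The new coefficients satisfy Assumption~\ref{cond:global}, and $g$ is unchanged on $[-R,R]$. Call the corresponding solutions $u_m^R$ and $u^R$. By local uniqueness, each agrees with any solution of the original equation until its supremum norm reaches $R$. They are therefore consistent in $R$, and letting $R\to\infty$ defines the maximal solutions.
\end{proof}

\begin{proposition}\label{prop:holder}
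Let $u=b(\rho)$ be the solution just constructed under Assumption~\ref{cond:global}. It has a continuous adapted version, and for all $\alpha<1/2$ and $p\ge2$,
\[
\|u(z)-u(z')\|_p\le C\,d(z-z')^\alpha,\qquad z,z'\in[0,T]\times\T .
\]
In particular, $u$ is almost surely H\"older continuous of exponent $1/3$ with respect to $d$.
\end{proposition}

\begin{proof}
Set $u(t)=u_0$ for $t<0$. Fix $z_0=(t_0,x_0)\in[0,T]\times\T$. For $r\le1/2$, let $Q_r=(t_0-r^2,t_0)\times(x_0-r,x_0+r)$ and
\[
\mathrm{osc}(v,r)=\inf_{c_0\in\R}\Big(\frac1{|Q_r|}\iint_{Q_r}|v-c_0|^2\Big)^{1/2}.
\]
Let $\tilde\rho$ solve the noiseless equation $\partial_t\tilde\rho=\partial_x^2b(\tilde\rho)$ on $[t_0-r^2,t_0]\times\T$, starting from $\rho(t_0-r^2)$. Put $\tilde u=b(\tilde\rho)$.

\smallskip
\emph{Step 1: comparison.} We claim that
\begin{equation}\label{ineq:compare}
\Big\|\iint_{Q_r}|u-\tilde u|^2\Big\|_p\le Cr^4 .
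\end{equation}
Let $\phi(x)=e^{-|x-x_0|/r}$, using the distance on $\T$, and let $\|\cdot\|_\phi$ be the norm of $L^2(\T,\phi\,dx)$. Let $P=(r^{-1}+\partial_x)^{-1}$, which is convolution with $e^{-y/r}1_{\{y>0\}}$. Since $\phi(x)\le e^{|y|/r}\phi(x-y)$, we have $\|P\psi\|_\phi\le2r\|\psi\|_\phi$.

Put $e=\rho-\tilde\rho$, $\bar u=u-\tilde u$, $q=Pe$ and $\psi_0=u_0-u_0(x_0)$. Then $\|\psi_0\|_\phi\le Cr$, the process $q$ starts from zero, and
\[
dq=P\partial_x^2\big(\bar u-1_{\{s<0\}}\psi_0\big)\,ds+1_{\{s>0\}}P\big(f(u)\,ds+\sigma(u)\,dW\big).
\]
From $P\partial_x^2=\partial_x-r^{-1}+r^{-2}P$ and $\partial_xq=e-q/r$ we get, for $\psi\in L^2$,
\[
\la\phi q,P\partial_x^2\psi\ra=-\la\phi e,\psi\ra-\la\phi'q,\psi\ra+r^{-2}\la\phi q,P\psi\ra .
\]
The last two terms together are at most $3r^{-1}\|q\|_\phi\|\psi\|_\phi$ in absolute value.

Apply It\^o's formula to $\|q\|_\phi^2$ in the triple $H^1\subset L^2(\phi\,dx)\subset H^{-1}$. The periodized kernel of $P$ has squared $L^2$ norm at most $Cr$, and $\int\phi\le2r$. So the It\^o correction is at most $Cr^2$. Using $e\bar u\ge\gamma_0\bar u^2$, $|e|\le\gamma_1|\bar u|$ and Young's inequality, we obtain
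\[
d\|q\|_\phi^2+\gamma_0\|\bar u\|_\phi^2\,ds\le C\big(r^{-2}\|q\|_\phi^2+r^2\big)ds+dM,\qquad d\la M\ra\le Cr^2\|q\|_\phi^2\,ds,
\]
with $M$ a local martingale. Let $\mathcal E=\sup_s\|q\|_\phi^2+\int\|\bar u\|_\phi^2ds$. The time interval has length $r^2$, so Gronwall's inequality gives $\mathcal E\le C(r^4+\sup|M|)$. The Burkholder--Davis--Gundy inequality gives $\|\sup|M|\|_p\le Cr^2\|\mathcal E\|_p^{1/2}$. After localization we conclude that $\|\mathcal E\|_p\le Cr^4$. This proves \eqref{ineq:compare}, since $\phi\ge e^{-1}$ on $Q_r$.

The same computation on $[0,T]$, with $r=1$, $\tilde\rho=0$ and $q(0)=Pg(u_0)$, shows that $\iint_{[0,T]\times\T}u^2$ has all moments. Thus $\|\mathrm{osc}(u,1/2)\|_p\le C$.

\smallskip
\emph{Step 2: the noiseless equation.} We claim that
\begin{equation}\label{ineq:decay}
\mathrm{osc}(\tilde u,\theta r)\le C_0\,\theta^{1/2}\,\mathrm{osc}(\tilde u,r),\qquad0<\theta\le1/2,
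\end{equation}
with $C_0=C_0(\gamma_0,\gamma_1)$. Mollifying $b$ and the initial datum produces smooth solutions, which converge to $\tilde u$ in $L^2$ by the monotonicity estimate above. We may therefore assume that $\tilde u$ is a smooth solution of $\gamma(\tilde u)\tilde u_t=\tilde u_{xx}$, and rescale to $r=1$ and $x_0=0$.

Let $\chi_1,\chi_2$ be cutoffs that vanish near the parabolic boundaries of $Q_1$ and $Q_{3/4}$, and equal one on $Q_{3/4}$ and $Q_{1/2}$, respectively. Testing with $\chi_1^2(\tilde u-c_0)$ gives $\iint_{Q_{3/4}}\tilde u_x^2\le C\iint_{Q_1}|\tilde u-c_0|^2$. Testing with $\chi_2^2\tilde u_t$ then gives
\[
\sup_{t_0-1/4<t<t_0}\int_{-1/2}^{1/2}\tilde u_x^2\,dx+\iint_{Q_{1/2}}\tilde u_t^2\le C\,\mathrm{osc}(\tilde u,1)^2 .
\]
By the first term, on $Q_\theta$ the function $\tilde u(t,\cdot)$ is within $C\theta^{1/2}\mathrm{osc}(\tilde u,1)$ of its mean over $(-\theta,\theta)$. By the second term, this mean varies in time by at most $\theta^{-1}\iint_{Q_\theta}|\tilde u_t|\le C\theta^{1/2}\mathrm{osc}(\tilde u,1)$. This proves \eqref{ineq:decay}.

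\smallskip
\emph{Step 3: iteration.} By \eqref{ineq:compare} and \eqref{ineq:decay},
\[
\|\mathrm{osc}(u,\theta r)\|_p\le C_0\theta^{1/2}\|\mathrm{osc}(u,r)\|_p+C\theta^{-3/2}r^{1/2}.
\]
Choose $\theta$ with $C_0\theta^{1/2}\le\theta^\alpha/2$ and iterate. This gives $\|\mathrm{osc}(u,r)\|_p\le Cr^\alpha$, uniformly in $z_0$. Consequently the means of $u$ over $Q_r$ converge in $L^p(\Omega)$, with error at most $Cr^\alpha$, to an adapted field $u^*(z_0)$. Two cylinders of size $r=d(z-z')$ at $z$ and $z'$ lie in one cylinder of size $2r$. Hence $\|u^*(z)-u^*(z')\|_p\le Cd(z-z')^\alpha$.

Kolmogorov's criterion gives a H\"older continuous version of $u^*$. It equals $u$ almost everywhere by Lebesgue's differentiation theorem. Since $\rho$ is continuous in $H$, we have $g(u^*(t))=\rho(t)$ for all $t$.
\end{proof}

\section{Small-mass limit}\label{sec:limit}

From here on $m\le1/16$. We say that an event holds \emph{with high probability} if its probability tends to one as $m\to0$. We first prove the expansion for globally Lipschitz coefficients, and remove that restriction at the end of the section.

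\begin{proposition}\label{prop:global}
Under Assumption~\ref{cond:global}, $m^{-1/4}\|u_m-u-\Y_m\|_T$ and $\ell_m^{-1}\|u_m-u\|_T$ are bounded in probability as $m\to0$.
\end{proposition}

The proof uses two lemmas on the noise terms, which are proved right after it.

\begin{lemma}\label{lem:Y}
\emph{(a)} For every $p\ge2$, $\sup_z\big\|\sup_a|Y_m(z;a)|\big\|_p\le Cm^{1/4}$.

\emph{(b)} Fix $a\in[\gamma_0,\gamma_1]$ and $\eta>0$. With high probability,
\[
\|Y_m(\cdot\,;a)\|_T\le\Big(\frac{c_*}a+\eta\Big)\ell_m,\qquad\sup_{|a'-a|\le\eta}\|Y_m(\cdot\,;a')-Y_m(\cdot\,;a)\|_T\le C\eta\,\ell_m,
\]
where $a'\in[\gamma_0,\gamma_1]$ and $C$ does not depend on $\eta$.
\end{lemma}

\begin{lemma}\label{lem:X}
Let $X_m=S_m[\sigma(u)]-S_0[\sigma(u)]-\sigma(u)Y_m$. Then $\big\|\sup_\Pi|X_m|\big\|_p\le Cm^{1/4}$ for every $p\ge2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Let $w=u_m-u$. Let $[u]_t$ be the H\"older seminorm of $u$ on $[0,t]\times\T$, of exponent $1/3$ with respect to $d$. For $\Lambda>[u]_0$, define
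\[
\tau^\Lambda=T\wedge\inf\{t:[u]_t>\Lambda\},\qquad\tau_m=\tau^\Lambda\wedge\inf\Big\{t:\sup_x|w(t,x)|\ge m^{1/5}\Big\}.
\]
The time $\tau^\Lambda$ does not depend on $m$, and $\P\{\tau^\Lambda<T\}\to0$ as $\Lambda\to\infty$ by Proposition~\ref{prop:holder}. In this proof, constants may depend on $\Lambda$.

Fix $z=(t,x)$ with $0<t\le\tau_m$. In Lemma~\ref{lem:duhamel}, choose
\[
a=\gamma(u(z)),\qquad c_0=g(u(z))-a\,u(z).
\]
These random values are allowed, since the formula holds for all $a,c_0$ at once. Now $h$ and $h'$ vanish at $u(z)$, and $h'$ is Lipschitz. So for $z'=(t-s,x-y)$ with $0\le s\le t$,
\begin{align}
|h(u(z'))|&\le C\,d(s,y)^{2/3},\label{ineq:h1}\\
|h(u_m(z'))-h(u(z'))|&\le C\big(d(s,y)^{1/3}+m^{1/5}\big)|w(z')| .\label{ineq:h2}
\end{align}
Subtracting the two Duhamel formulas gives
\begin{equation}\label{eqn:w}
w(z)-\Y_m(z)=J+N+X_m(z;a)+S_m[\sigma(u_m)-\sigma(u)](z;a),
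\end{equation}
where, with all terms evaluated at $z$,
\begin{align*}
J&=(m\,\partial_tG_m+aD_m)(t)*u_0+mG_m(t)*v_0+D_m(t)*h(u_0)\\
&\qquad-\partial_sD_m\star h(u)+D_m\star f(u),\\
N&=-\partial_sG_m\star\big[h(u_m)-h(u)\big]+G_m\star\big[f(u_m)-f(u)\big].
\end{align*}

We estimate $J$ with Lemma~\ref{lem:kernel} and \eqref{ineq:moments}. The measure $(m\partial_tG_m+aD_m)(t)$ has total mass $e^{-at/m}-e^{-at/m}=0$. Since $u_0\in C^{1/2}$, the first term is at most $Ct^{1/4}m/(m+t)\le Cm^{1/4}$. The second is at most $Cm^{1/2}\|v_0\|_{L^1}$. By \eqref{ineq:h1}, the third and fourth are together at most
\[
\frac{Cm\,t^{1/3}}{m+t}+C\int_0^\infty\frac{m\,s^{1/3}}{s(m+s)}\,ds\le Cm^{1/3}.
\]
The fifth is at most $Cm\log(1/m)$. Thus $|J|\le Cm^{1/4}$.

For $N$ we use \eqref{ineq:h2}. As $|w|\le m^{1/5}$, the part with the factor $m^{1/5}$ is at most
\[
Cm^{2/5}\int_0^T\frac{ds}{m+s}\le Cm^{2/5}\log(1/m).
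\]
The part with $d^{1/3}\Delta_m$ is at most $Cm^{1/5}m^{1/6}$. Both are $O(m^{1/4})$. What remains of $N$, including the term with $f$, is at most $C(k\star|w|)(z)$ with $k(s,y)=s^{-4/3}e^{-cy^2/s}$. The function $\overline k$ lies in $L^q((0,T)\times\T)$ for all $q<9/8$. Taking $p=32$ and using H\"older's inequality,
\[
|N|\le Cm^{1/4}+C\|w\|_{L^p([0,t]\times\T)} .
\]

In the last term of \eqref{eqn:w} we may multiply the integrand by $1_{[0,\tau_m]}$, because $t\le\tau_m$. Let $\Psi(t)=\sup_x\E\big[|w(t,x)|^p1_{\{t\le\tau_m\}}\big]$, which is bounded by $m^{p/5}$. The estimates above and Lemmas~\ref{lem:conv} and \ref{lem:X} give, for deterministic $t\le T$,
\begin{equation}\label{ineq:main}
\E\|w-\Y_m\|_{t\wedge\tau_m}^p\le Cm^{p/4}+C\int_0^t\Psi(s)\,ds .
\end{equation}
By Lemma~\ref{lem:Y}(a), $\Psi(t)$ also satisfies the bound on the right. Gronwall's inequality yields $\Psi\le Cm^{p/4}$, and \eqref{ineq:main} becomes
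\begin{equation}\label{ineq:main2}
\E\|w-\Y_m\|_{\tau_m}^p\le C(\Lambda)\,m^{p/4}.
\end{equation}

It remains to remove the stopping time. Lemma~\ref{lem:Y}(b) shows that $\|\Y_m\|_T\le C\ell_m$ with high probability. Since $\ell_m=o(m^{1/5})$, it follows from \eqref{ineq:main2} that $\|w\|_{\tau_m}<m^{1/5}$ with high probability. By continuity of $w$, this forces $\tau_m=\tau^\Lambda$. Therefore
\[
\limsup_{m\to0}\P\big\{\|w-\Y_m\|_T>Km^{1/4}\big\}\le\P\{\tau^\Lambda<T\}+C(\Lambda)K^{-p}.
\]
Letting $K\to\infty$ and then $\Lambda\to\infty$ proves the first claim. The second follows from the bound on $\|\Y_m\|_T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
By Lemma~\ref{lem:L2}, the Gaussian field $Y_m$ has variance at most $c_*^2\sqrt m/(3a^2)+Cm$, and
\[
\|Y_m(\pi)-Y_m(\pi')\|_2\le C\big(|t-t'|^{1/4}+|x-x'|^{1/2}+m^{1/4}|a-a'|\big).
\]
Cover $[0,T]\times\T$ by at most $Cm^{-3/2}$ cells of size $m\times\sqrt m$. After rescaling a cell to the unit square, Kolmogorov's criterion shows that the supremum of $|Y_m|$ over the cell and over $a$ has $L^p$ norm at most $Cm^{1/4}$. This proves (a).

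For a continuous centered Gaussian field $Z$ with variances at most $v$, the Borell--TIS inequality \cite[Theorem~2.1.1]{AT07} states that
\[
\P\{\sup|Z|>\E\sup|Z|+r\}\le e^{-r^2/2v}.
\]
Apply it on each cell with $r^2=(3+\delta)v\log(1/m)$, where $\delta>0$, and sum over the cells. For $Z=Y_m(\cdot\,;a)$ and small $\delta$, this gives the first bound in (b). For the field $Z(z,a')=Y_m(z;a')-Y_m(z;a)$ with $|a'-a|\le\eta$, we may take $v=C\eta^2\sqrt m$, which gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
Fix $\pi=(z,a)$ and let $Z_m=S_m[\sigma(u)]-S_0[\sigma(u)]$. Split the kernel $\overline D_m$ into its parts on $B_{1/4}$ and on the complement. Accordingly, write $Z_m=Z'+Z''$ and $Y_m=Y'+Y''$. Lemma~\ref{lem:L2}(b) gives $\|Z''\|_p+\|Y''\|_p\le Cm^{3/8}$.

Let $z^-=((t-m^{3/4})^+,x)$. Since $u(z^-)$ is known at the earliest time in the domain of integration,
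\begin{multline*}
Z'-\sigma(u(z))Y'=\iint_{z-z'\in B_{1/4}}\overline D_m(z-z')\big[\sigma(u(z'))-\sigma(u(z^-))\big]W(dz')\\
+\big[\sigma(u(z^-))-\sigma(u(z))\big]Y' .
\end{multline*}
All points involved are within $d$-distance $Cm^{1/4}$ of each other. By Proposition~\ref{prop:holder} with $\alpha=1/3$, both brackets are at most $Cm^{1/12}$ in every $L^p(\Omega)$. Since $\iint\overline D_m^2\le C\sqrt m$, we obtain $\|X_m(\pi)\|_p\le Cm^{1/3}$.

On the other hand, Lemma~\ref{lem:conv} and Proposition~\ref{prop:holder} give $\|X_m(\pi)-X_m(\pi')\|_p\le C|\pi-\pi'|^{1/8}$. Interpolating between the two bounds,
\[
\|X_m(\pi)-X_m(\pi')\|_p\le Cm^{1/4}|\pi-\pi'|^{1/32}.
\]
Kolmogorov's criterion with $p>96$ completes the proof.
\end{proof}

We now remove the cutoff as in \cite{HHV16,Ngu18}, using only the exit time of the limit.

\begin{proof}[Proof of Theorem~\ref{thm:limit} and Theorem~\ref{thm:error}(a)]
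Suppose only that Assumption~\ref{cond:local} holds. Let $u_m^R$ and $u^R$ be the solutions with cutoff coefficients from the proof of Proposition~\ref{prop:wp}, and let $\Y_m^R$ be the corresponding field. The events
\[
\Omega_R=\{T<\zeta,\ \|u\|_T<R-1\}
\]
do not depend on $m$, and they increase to $\{T<\zeta\}$. On $\Omega_R$ we have $u=u^R$ and $\Y_m=\Y_m^R$ up to time $T$. If in addition $\|u_m^R-u^R\|_T<1$, then $\|u_m^R\|_T<R$, so that $\zeta_m>T$ and $u_m=u_m^R$ up to time $T$. By Proposition~\ref{prop:global}, for each fixed $R$,
\begin{equation}\label{lim:local}
\P\Big(\Omega_R\setminus\big\{\zeta_m>T,\ (u_m,u,\Y_m)=(u_m^R,u^R,\Y_m^R)\text{ on }[0,T]\times\T\big\}\Big)\to0
\end{equation}
as $m\to0$. Both statements now follow from Proposition~\ref{prop:global}, by letting first $m\to0$, then $K\to\infty$, and finally $R\to\infty$.
\end{proof}

\section{Size of the error}\label{sec:error}

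We begin by showing that the upper bound in Lemma~\ref{lem:Y}(b) is attained on every rectangle.

\begin{lemma}\label{lem:max}
Let $Q\subset[0,T]\times\T$ be a rectangle with nonempty interior, and let $a\in[\gamma_0,\gamma_1]$. Then $\ell_m^{-1}\sup_Q|Y_m(\cdot\,;a)|\to c_*/a$ in probability.
\end{lemma}

\begin{proof}
Only the lower bound remains. Fix $0<\epsilon\le1/4$. For small $m$, choose $n\asymp m^{-3/2+2\epsilon}$ points $z_i\in Q$ such that the boxes $z_i-B_\epsilon$ are disjoint and contained in $Q$. Write $Y_m(z_i;a)=Y_i'+Y_i''$, where $Y_i'$ is the stochastic integral over $z_i-B_\epsilon$.

By Lemma~\ref{lem:L2}(b), the $Y_i'$ are independent centered Gaussian variables with common variance $v=(1+o(1))c_*^2\sqrt m/(3a^2)$. Hence $\max_i|Y_i'|/\sqrt{2v\log n}\to1$ in probability. The $Y_i''$ are centered Gaussian with variances at most $Cm^{1/2+\epsilon}$, so a union bound gives $\ell_m^{-1}\max_i|Y_i''|\to0$ in probability. Since
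\[
\frac{\sqrt{2v\log n}}{\ell_m}\to\frac{c_*}{a}\sqrt{1-\frac{4\epsilon}{3}}
\]
and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}(b)]
By \eqref{lim:local} we may work under Assumption~\ref{cond:global}. By part (a), it suffices to show that $\ell_m^{-1}\|\Y_m\|_T\to c_*\|\sigma(u)/\gamma(u)\|_T$ in probability.

Fix $\eta\in(0,1)$ and a finite $\eta$-net $\mathcal A$ of $[\gamma_0,\gamma_1]$. Partition $[0,T]\times\T$ into finitely many deterministic rectangles. Choose them so small that, on an event $\Omega'$ of probability at least $1-\eta$, both $\sigma(u)$ and $\gamma(u)$ oscillate by at most $\eta$ on each rectangle. By Lemmas~\ref{lem:Y}(b) and \ref{lem:max}, with high probability the following hold simultaneously for all rectangles $Q$ and all $a\in\mathcal A$:
\[
\Big|\ell_m^{-1}\sup_Q|Y_m(\cdot\,;a)|-\frac{c_*}a\Big|\le\eta,\qquad\sup_{|a'-a|\le2\eta}\|Y_m(\cdot\,;a')-Y_m(\cdot\,;a)\|_T\le C\eta\,\ell_m .
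\]
For each $Q$, pick $z_Q\in Q$ and a (random) $a\in\mathcal A$ within $\eta$ of $\gamma(u(z_Q))$. On the intersection of the above event with $\Omega'$,
\[
\Big|\ell_m^{-1}\sup_Q|\Y_m|-c_*\frac{|\sigma(u(z_Q))|}{\gamma(u(z_Q))}\Big|\le C\eta .
\]
Taking the maximum over $Q$ shows that $\ell_m^{-1}\|\Y_m\|_T$ is within $C\eta$ of $c_*\|\sigma(u)/\gamma(u)\|_T$, with probability at least $1-\eta-o(1)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Discussion}

The small-mass limit with state-dependent friction holds for space-time white noise, in the supremum norm and for as long as the limit exists. To leading order, its error is that of the linear equation with the local values of $\gamma$ and $\sigma$. We proved that the limit is global only under Assumption~\ref{cond:global}. Any other non-explosion criterion for \eqref{eqn:limit} makes both theorems global, with no further estimate on the wave equation.

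Three features of the setting were used. First, the friction is a derivative, $\gamma=g'$. For systems whose friction matrix is not a Jacobian, even the definition of the wave equation with white noise needs a new argument. Second, $\gamma$ is positive, so that the frozen equations are uniformly damped on bounded sets. Third, the space is one-dimensional, so that $\partial_sG_m$ is a finite measure. We have not treated boundary conditions, vanishing friction, or rough noise in higher dimensions.

\end{document}
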